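\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tor}{\operatorname{Tor}}

\begin{document}

\title[An Elementary Proof of the Algebraic Serre Theorem]
{An Elementary Proof of the Algebraic Serre Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. M. Turner proved that if a connected simplicial commutative algebra
over a field of characteristic $p>0$ has finite dimensional homotopy and
bounded Andr\'e-Quillen homology, then that homology lies in degree one.
We give a short proof which uses only Koszul complexes, an induction on
cells, and the additivity of the $p$-th power map. It needs no
Poincar\'e series, spectral sequences, or calculus of homotopy
operations. It also shows that the homotopy need only be bounded, not
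finite dimensional.
\end{abstract}

\maketitle

\section*{Overview}

\subsection*{The theorems of Serre and Turner}

A simply connected finite complex with non-trivial reduced mod $p$
homology has $\pi_s\otimes\mathbb{Z}/p\neq 0$ for infinitely many $s$
\cite{Serre,Ume}. In \cite{Tur1}, Turner found a counterpart of this
fact for simplicial supplemented (that is, augmented) commutative
algebras over a field $\ell$. The two kinds of invariant change places:
the finiteness hypothesis is put on the homotopy $\pi_*A$, and the
conclusion concerns the Andr\'e-Quillen homology
$H^Q_*(A)=D_*(A|\ell;\ell)$. Call $A$ {\bf connected} if $\pi_0A=\ell$.

\bigskip

\noindent {\bf Algebraic Serre Theorem.}
{\em Let $\ell$ be a field of characteristic $p>0$, and let $A$ be a
connected simplicial supplemented commutative $\ell$-algebra with
$\dim_\ell\pi_*A<\infty$. Then $H^Q_s(A)=0$ for all $s\gg0$ if and only
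if $H^Q_s(A)=0$ for all $s\geq2$.}

\bigskip

We deduce it from the following statement, in which no vector space is
assumed to be finite dimensional.

\begin{theorem}\label{main}
Let $A$ be a connected simplicial supplemented commutative algebra over
a field of characteristic $p>0$. Suppose that $n\geq2$, that
$H^Q_n(A)\neq0$, and that $H^Q_s(A)=0$ for $s>n$. Then
$$
\pi_{n+2p^k-2}\,A\neq0\quad\text{for all }k\gg0.
$$
\end{theorem}

The proof compares two degrees. Let $w=p^k$ and let $I$ be the
augmentation ideal. The $w$-th symmetric power of a top homology class
produces a cycle modulo $I^{2w}$, in degree $n+2w-2$. Only finitely many
generators are involved, and for these the homotopy of $I^{2w}$ vanishes
below degree $4w-h$, with $h$ independent of $w$. So for large $w$ the
cycle lifts to $A$. It does not bound, as one sees by setting the
generators of dimension less than $n$ equal to zero.

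\subsection*{Relation to earlier proofs}

The proof in \cite{Tur1} compares Poincar\'e series along a tower of
connected envelopes. It rests on Cartan's computation of the homology of
Eilenberg-MacLane spaces \cite{Car} and on the asymptotic estimates of
Serre and Umeda. Later, for $p=2$ and $H^Q_*(A)$ finite dimensional,
Turner found non-zero classes in the degrees of Theorem \ref{main}
\cite[Theorem 2.1]{Tur2}. He did so by following iterated Dwyer
operations through Quillen's spectral sequence, using the Adem relations.

The closest earlier work is by T. Sch\"urg. His \cite[Theorem 3.5]{Sch}
gives the conclusion of Theorem \ref{main} for every $p$ when $n\geq3$,
$\pi_1A=0$, and each $\pi_iA$ is finite dimensional. (He reports related
work of Liu, which we have not seen.) The plan of detecting a class in
the free algebra on the top homology is Turner's. Lifting the class
modulo the $2w$-th power of the augmentation ideal, and then removing
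the obstruction by connectivity, is the method of \cite{Sch}. We claim
neither idea as new. Our proof is simpler in three respects.

\begin{itemize}
\item[1.] In \cite{Sch} the class is a composite of $k$ homotopy
operations. It is non-zero by a basis theorem for such operations, and
it is lifted one operation at a time, in the setting of derived filtered
algebras. We never identify the class. The lowest homotopy group of a
$w$-th symmetric power is non-zero because $u\mapsto u^w$ is additive,
and the whole group lifts in one step for degree reasons (\S2).

\item[2.] The connectivity estimate in \cite{Sch} uses a completeness
theorem for the derived adic filtration, and it requires $\pi_1A=0$. It
therefore does not apply directly to the algebras in Turner's theorem;
degree one generators are dealt with in \cite{Sch} by a difference
algebra and a second filtration. We show, by induction on cells, that
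each generator of degree one lowers the estimate by at most one (Lemma
\ref{powers}). This makes both constructions unnecessary here, and it
also removes the finiteness hypotheses.

\item[3.] The detecting map in \cite{Sch} is built by obstruction theory
on a Postnikov tower. Ours is the projection to a quotient ring (Lemma
\ref{detect}).
\end{itemize}

\subsection*{Application to Quillen's conjecture}

Quillen conjectured that an algebra of finite type and finite flat
dimension over a Noetherian ring is a local complete intersection when
its cotangent complex has finite flat dimension \cite[(5.7)]{Qui2}.
Avramov proved this \cite{Avr}, and Briggs and Iyengar strengthened it
\cite{BI}. Turner's theorem gives another proof in non-zero
characteristic. With Theorem \ref{main}, his reduction no longer needs a
Noetherian hypothesis.

\begin{corollary}
Let $R\to T$ be a homomorphism of finite type between commutative rings,
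and let $T\to\ell$ be a homomorphism to a field of characteristic $p>0$.
If $\tor^R_s(T,\ell)$ and $D_s(T|R;\ell)$ vanish for $s\gg0$, then
$D_s(T|R;\ell)=0$ for $s\geq2$.
\end{corollary}

\begin{proof}
Choose a surjection $P=R[x_1,\dots,x_m]\to T$. The transitivity sequence
\cite{And,Qui2} gives $D_s(T|R;\ell)\cong D_s(T|P;\ell)$ for $s\geq2$.
Put $P'=P\otimes_R\ell$. Then $\tor^P_*(T,P')\cong\tor^R_*(T,\ell)$ is
bounded, and $\ell$ has flat dimension $m$ over $P'$, so
$\tor^P_*(T,\ell)$ is bounded. If $X$ is a cofibrant simplicial
$P$-algebra resolving $T$, then $A=X\otimes_P\ell$ is connected, with
$\pi_*A=\tor^P_*(T,\ell)$ and $H^Q_*(A)=D_*(T|P;\ell)$. Now apply
Theorem \ref{main}.
\end{proof}

\subsection*{Organization of this paper}

Section 1 fixes notation and recalls cell algebras. Section 2 studies
the lowest homotopy group of a symmetric power. Section 3 proves two
lemmas on powers of augmentation ideals. Section 4 combines these to
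prove Theorem \ref{main} and the Algebraic Serre Theorem.

\section{Simplicial Vector Spaces and Cell Algebras}

From now on $\ell$ is a field of characteristic $p>0$, and {\bf algebra}
means simplicial supplemented commutative $\ell$-algebra. We write $IA$
for the augmentation ideal and $QA=IA/(IA)^2$. Tensor products, powers
of ideals, and the symmetric, exterior and divided power functors
$S^w$, $\Lambda^w$, $\Gamma^w$ are all taken degreewise. We put
$S=\bigoplus_{w\geq0}S^w$. By definition, $H^Q_*(A)=\pi_*QX$ for any
weak equivalence $X\to A$ with $X$ cofibrant \cite{Qui1,Qui2}.

For a simplicial vector space $M$, let $NM$ be the complex with
$N_sM=\bigcap_{i>0}\ker d_i$ and $\partial=d_0$. The functor $N$ is an
exact equivalence with non-negatively graded chain complexes, and
$\pi_*M=H_*(NM)$. This is also the homology of $M$ with the differential
$\sum(-1)^id_i$. Call $M$ {\bf $c$-connective} if $\pi_jM=0$ for $j<c$.
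We use two standard facts.
\begin{itemize}
\item[(a)] A weak equivalence of simplicial vector spaces is a
simplicial homotopy equivalence, and so remains one after a functor of
vector spaces is applied degreewise \cite{Dold}.
\item[(b)] $\pi_*(M\otimes M')\cong\pi_*M\otimes\pi_*M'$. In particular,
connectivities add under tensor product.
\end{itemize}

Let $K(W,n)$ correspond to the complex with the vector space $W$ in
degree $n$. It is zero in simplicial degrees below $n$ and equal to $W$
in degree $n$. Put $K(n)=K(\ell,n)$. For $n\geq1$, let $E(n)$ correspond
to the complex $\ell\stackrel{=}{\to}\ell$ in degrees $n$ and $n-1$.
Then $E(n)$ is contractible, and there is an exact sequence
\begin{equation}\label{disc}
0\to K(n-1)\to E(n)\to K(n)\to0.
\end{equation}
A map $E(n)\to M$ is the same as an element $z\in N_nM$. Its restriction
to $K(n-1)$ is given by $\partial z$.

To {\bf attach an $s$-cell} to an algebra $B$ along a cycle
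$y\in N_{s-1}IB$ is to form $B\otimes_{S(K(s-1))}S(E(s))$. This adjoins
an element $x\in N_s$, the cell, with $\partial x=y$. In each simplicial
degree the result is the polynomial ring over $B$ on the iterated
degeneracies of $x$, among which we count $x$ itself.

A {\bf cell algebra} is a union
$\ell=A^{(0)}\subset A^{(1)}\subset\cdots$ in which $A^{(s)}$ is
obtained from $A^{(s-1)}$ by attaching a set of $s$-cells. Such an
algebra $A$ is cofibrant and degreewise polynomial. Thus
$H^Q_*(A)=\pi_*QA$, and the cells give a basis of $NQA$. The boundary of
a cell involves only finitely many cells, all of lower dimension. Hence
any finite set of cells lies in a cell subalgebra with finitely many
cells.

Every connected algebra $A$ receives a weak equivalence from a cell
algebra, by the usual step-by-step construction. Start with $\ell\to A$.
Suppose that $A^{(s)}\to A$ is bijective on $\pi_j$ for $j<s$ and onto
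on $\pi_s$. Attach $(s+1)$-cells to kill the kernel on $\pi_s$, and
further $(s+1)$-cells along $0$ to map onto $\pi_{s+1}A$. Nothing
changes in simplicial degrees $\leq s$, so the induction continues.

\section{The Lowest Homotopy Group of a Symmetric Power}

The next lemma is classical. The connectivity bound goes back to Dold
and Puppe \cite{DP}, and the degree shift in the proof is the
d\'ecalage of Bousfield and Quillen; see \cite[I.4.3]{Ill}.

\begin{lemma}\label{sym}
Let $w\geq1$ and $n\geq2$.
\begin{itemize}
\item[(1)] If $w\geq2$, then $\pi_*S^wK(1)=0$.
\item[(2)] $S^wK(n)$ is $(n+2w-2)$-connective.
\item[(3)] If $w$ is a power of $p$, then $\pi_{n+2w-2}S^wK(n)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
An exact sequence $0\to U\to E\to V\to0$ of vector spaces has natural
exact Koszul complexes
\begin{gather*}
0\to\Lambda^wU\to\Lambda^{w-1}U\otimes E\to\cdots\to
U\otimes S^{w-1}E\to S^wE\to S^wV\to0,\\
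0\to\Gamma^wU\to\Gamma^{w-1}U\otimes E\to\cdots\to
U\otimes\Lambda^{w-1}E\to\Lambda^wE\to\Lambda^wV\to0.
\end{gather*}
(Summed over $w$, they take direct sums to tensor products, so exactness
reduces to the case $\dim E=1$.) Apply them degreewise to
\eqref{disc}. In each complex the $w$ terms involving $E$ are acyclic,
by (a) and (b). Therefore
$$
\pi_jS^wK(1)\cong\pi_{j-w}\Lambda^wK(0)
$$
and
$$
\pi_jS^wK(n)\cong\pi_{j-w}\Lambda^wK(n-1)\cong\pi_{j-2w}\Gamma^wK(n-2).
$$
Part (1) follows because $\Lambda^w\ell=0$ for $w\geq2$. Part (2)
follows because $\Gamma^wK(n-2)$ is zero in simplicial degrees below
$n-2$.

For (3), put $m=n-2$. The dual of $\Gamma^wK(m)$ is the cosimplicial
vector space $S^w(K(m)^*)$. A generator $u$ of $K(m)^*$ in degree $m$ is
a cocycle. Since $w$ is a power of $p$,
$$
\sum_i(-1)^id^i(u^w)=\Bigl(\sum_i(-1)^id^iu\Bigr)^w=0.
$$
So $u^w$ is a non-zero cocycle. It is not a coboundary, as there is
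nothing in degree $m-1$. Hence $\pi_m\Gamma^wK(m)\neq0$.
\end{proof}

\begin{lemma}\label{onto}
Let $n\geq3$, $w\geq1$ and $j=n+2w-2$. Then
$$
S^wE(n)/S^wK(n-1)\longrightarrow S^wK(n)
$$
is onto on $\pi_j$.
\end{lemma}

\begin{proof}
The map is surjective. Filter its kernel by the number of factors from
$K(n-1)$. The quotients are $S^iK(n-1)\otimes S^{w-i}K(n)$ for $0<i<w$.
By Lemma \ref{sym}(2), each is $c$-connective with
$$
c=(n+2i-3)+(n+2w-2i-2)=j+n-3\geq j.
$$
So $\pi_{j-1}$ of the kernel vanishes.
\end{proof}

\section{Powers of the Augmentation Ideal}

In the first lemma, the bound $r$ is a case of Quillen's convergence
theorem \cite{Qui2}, and for $h=0$ the bound $2r$ appears in
\cite[\S3]{Sch}. The proof uses neither result.

\begin{lemma}\label{powers}
Let $B$ be a cell algebra with finitely many cells, $h$ of which have
dimension one, and let $J=IB$. Then $J^r$ is
$\max(r,\,2r-h)$-connective.
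\end{lemma}

\begin{proof}
Put $J^r=B$ for $r\leq0$, where the claim is trivial. We induct on the
number of cells, the case $B=\ell$ being clear. Let $B$ be obtained from
a cell algebra $B'$ by attaching one $s$-cell $x$, and put $J'=IB'$.
Filter $J^r$ by polynomial degree in the degeneracies of $x$. This is an
exhaustive increasing filtration by simplicial subspaces. Since
$\partial x\in J'$, its quotients are
$$
(J')^{r-i}\otimes S^iK(s),\qquad i\geq0.
$$
It suffices to check the bound on each of them.

If $s\geq2$, then $S^iK(s)$ is $2i$-connective by Lemma \ref{sym}(2),
and
$$
\max(r-i,\,2r-2i-h)+2i\geq\max(r,\,2r-h).
$$
If $s=1$, then $B'$ has $h-1$ cells of dimension one, and only $i=0,1$
contribute, by Lemma \ref{sym}(1). For these $i$ we have
$$
\max(r-i,\,2r-2i-h+1)+i\geq\max(r,\,2r-h).\qedhere
$$
\end{proof}

The second lemma is where the vanishing of homology above degree $n$ is
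used. It collapses a skeleton, a device which Turner attributes to
P. Goerss in \cite[\S2.1]{Tur3}.

\begin{lemma}\label{detect}
Let $A$ be a cell algebra with $H^Q_s(A)=0$ for $s>n$, and let
$z\in N_nIA$ represent a non-zero class in $\pi_nQA$. Let $C$ be the
quotient of $A$ by the ideal generated by $IA^{(n-1)}$, and put $L=IC$.
Then the image $\bar z\in L_n$ of $z$ is a cycle, and for $r>w$ the map
$$
S^wK(n)\longrightarrow C/L^r
$$
determined by $\bar z$ is injective on homotopy groups.
\end{lemma}

\begin{proof}
The algebra $C$ is degreewise polynomial on the degeneracies of the
cells of dimension at least $n$. So $L$ vanishes below degree $n$, and
every element of $L_n$ is a cycle. The complex $NQC$ is obtained from
$NQA$ by deleting the terms of degree less than $n$. Hence $\pi_*QC$ is
concentrated in degree $n$, and the class of $\bar z$ in it is non-zero.

Choose a subspace $W\subset L_n$ which contains $\bar z$ and maps
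isomorphically onto $\pi_nQC$. It defines a map $K(W,n)\to L$ whose
composite with $L\to QC$ is a weak equivalence. Multiplication gives
$$
g:\bigoplus_{i<r}S^iK(W,n)\longrightarrow C/L^r.
$$
Filter the source by the sums over $i\geq t$ and the target by the
powers $L^t$. On the quotients, $g$ induces the maps
$S^tK(W,n)\to S^tQC=L^t/L^{t+1}$, which are weak equivalences by (a).
The filtrations are finite, so $g$ is a weak equivalence. The map in the
statement is the restriction of $g$ to the direct summand
$S^wK(\ell\bar z,n)$.
\end{proof}

\section{Proof of the Algebraic Serre Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $A$ is a cell algebra. Represent a non-zero class of
$H^Q_n(A)$ by a linear combination $z$ of $n$-cells, so that
$\partial z\in(IA)^2$. Choose a cell subalgebra $B$ which contains $z$
and has finitely many cells, say $h$ of dimension one, and put $J=IB$.
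As $B$ is generated in each degree by some of the polynomial variables
of $A$, we have $\partial z\in B\cap(IA)^2=J^2$.

If $n\geq3$, put $E=E(n)$ and $U=K(n-1)$. If $n=2$, then $\pi_1J^2=0$ by
Lemma \ref{powers}, so we can change $z$ by an element of $N_2J^2$ to
make $\partial z=0$; we then put $E=K(2)$ and $U=0$. In both cases
$E/U=K(n)$, and $z$ defines a map $E\to J$ which carries $U$ into $J^2$.

Let $w$ be any power of $p$ with $2w>n+h-3$, and put $j=n+2w-2$.
Multiplication gives a map $S^wE\to B$ which carries $S^wU$ into
$J^{2w}$. With $C$ and $L$ as in Lemma \ref{detect}, we obtain a
commutative diagram
$$
\begin{CD}
S^wE/S^wU @>>> B/J^{2w} @<{\gamma}<< B\\
@V{\alpha}VV @VV{\delta}V @VVV\\
S^wK(n) @>{\beta}>> C/L^{2w} @<<< A.
\end{CD}
$$
Apply $\pi_j$. The group $\pi_jS^wK(n)$ is non-zero by Lemma
\ref{sym}(3). The map $\pi_j\alpha$ is onto, by Lemma \ref{onto} if
$n\geq3$ and trivially if $n=2$. The map $\pi_j\beta$ is injective by
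Lemma \ref{detect}. So the left square shows that $\pi_j\delta\neq0$.

Our choice of $w$ gives $j-1<4w-h$. Hence $\pi_{j-1}J^{2w}=0$ by Lemma
\ref{powers}, and $\pi_j\gamma$ is onto. Thus
$\pi_j(\delta\gamma)\neq0$. By the right square this map factors through
$\pi_jA$, so $\pi_jA\neq0$.
\end{proof}

\begin{proof}[Proof of the Algebraic Serre Theorem]
Suppose that $H^Q_s(A)=0$ for $s\gg0$ but not for all $s\geq2$, and let
$n\geq2$ be the largest degree with $H^Q_n(A)\neq0$. By Theorem
\ref{main}, $\pi_jA\neq0$ for infinitely many $j$. This contradicts
$\dim_\ell\pi_*A<\infty$. The converse implication is trivial.
\end{proof}

\noindent {\em Note.} The characteristic was used only in Lemma
\ref{sym}(3), and it cannot be dispensed with. Over $\mathbb{Q}$, the
algebra $S(K(3))$ has two dimensional homotopy, while its
Andr\'e-Quillen homology lies in degree three \cite[\S2]{Tur1}.

\end{document}
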